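\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{qstn}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{abstract}
Lieb proved that a nondegenerate Gaussian kernel has only one maximizer as an operator from $L^p$ to $L^q$, and that this maximizer is Gaussian. We show that if the kernel is restricted to convex sets, or multiplied by log-concave weights, then the maximizer remains unique and is log-concave. It is in fact the only nonnegative critical point, and the nonlinear power method converges to it from every nonnegative nonzero initial function. This holds in all dimensions and for all $1<p,q<\infty$, including the range $p<q$ not covered by Perron--Frobenius theory. No symmetry or smallness is assumed.

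The same conclusions hold for Schr\"odinger semigroups with convex potentials on convex domains. We deduce that $u=P_t(u^r)$ has exactly one positive solution for every $r>1$, and that the $L^p\to L^q$ norm of the Dirichlet heat semigroup satisfies a Brunn--Minkowski inequality.
\end{abstract}

\title[Gaussian kernels on convex sets]{Gaussian kernels on convex sets have only log-concave maximizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Maximizers of Gaussian kernels}
Let $\Omega\subseteq\R^n$ and $\Omega'\subseteq\R^m$ be nonempty open convex sets. A positive kernel $K$ on $\Omega\times\Omega'$ defines the operators
\[
Kf(y)=\int_\Omega K(x,y)f(x)\dd x,\qquad K^*g(x)=\int_{\Omega'}K(x,y)g(y)\dd y .
\]
Fix $1<p,q<\infty$. A \emph{maximizer} is a nonzero $f\in L^p(\Omega)$ with $\|Kf\|_q=\|K\|_{p\to q}\|f\|_p$. A \emph{critical pair} is a pair of nonnegative functions with $\|f\|_p=\|g\|_{q'}=1$ which solves the Euler--Lagrange system
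\begin{equation}\label{eq:EL}
Kf=\Lambda g^{q'-1},\qquad K^*g=\Lambda f^{p-1}
\end{equation}
for some $\Lambda>0$. The best understood examples are the Gaussian kernels
\begin{equation}\label{eq:gauss}
G(x,y)=e^{-Q(x,y)},\qquad Q(x,y)=\tfrac12\langle Ax,x\rangle-\langle Cx,y\rangle+\tfrac12\langle By,y\rangle ,
\end{equation}
where $A$ and $B$ are positive definite and $Q\ge0$. They include the heat kernel and the kernels behind Nelson's hypercontractive inequality.

\begin{thm}[Lieb {\cite[Section 3]{Lieb}}]
If $Q$ is positive definite, then $G:L^p(\R^n)\to L^q(\R^m)$ has exactly one maximizer up to scalar multiples, and it is a Gaussian function.
\end{thm}

Lieb's proof rests on the invariance of $G\otimes G$ under rotations that mix the two copies. This symmetry disappears once $x$ and $y$ are confined to convex sets, and there is then no formula for a maximizer. What survives is log-concavity of the kernel, which suggests the following problem.

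\begin{qstn}\label{q:main}
Let $w,w'$ be log-concave functions, for instance indicators of convex bodies. Is the maximizer of $w(x)G(x,y)w'(y)$ unique, and is it log-concave? What happens for the Dirichlet heat kernel of a convex domain?
\end{qstn}

For $p\ge q$ there is a classical approach. One iterates the map
\begin{equation}\label{eq:power}
\cT f=\frac{\big(K^*[(Kf)^{q-1}]\big)^{p'-1}}{\big\|\big(K^*[(Kf)^{q-1}]\big)^{p'-1}\big\|_p},
\end{equation}
which is Boyd's nonlinear power method \cite{Boyd}. The numerator is order preserving and homogeneous of degree $(q-1)/(p-1)\le1$, so Perron--Frobenius arguments identify the limit, while Pr\'ekopa's theorem \cite{Prekopa} shows that every step preserves log-concavity. For $p=q=2$ this is essentially how Brascamp and Lieb \cite{BL} proved that the first Dirichlet eigenfunction of a convex domain is log-concave.

For $p<q$ the degree exceeds one, and a positive kernel may have several maximizers (see Example \ref{ex:sharp}). The iteration still produces a log-concave critical pair, but does not tell us whether that pair is a maximizer. Gautier, Hein and Tudisco \cite{GHT} obtained global convergence for some $p<q$ from the Birkhoff--Hopf theorem. For the heat kernel restricted to a convex body, their condition leaves a range of exponents that shrinks to $q\le p$ as the body grows. We know of no published answer to Question \ref{q:main} for general $p<q$.

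\subsection{Log-concave maximizers for all exponents}
We answer Question \ref{q:main} affirmatively, within a class of kernels that is defined by three curvature bounds.

\begin{definition}\label{def:dd}
A kernel $K=e^{-U}$, with $U:\Omega\times\Omega'\to\R$, is \emph{diagonally dominant} with respect to given Euclidean norms on $\R^n$ and $\R^m$ if
\begin{enumerate}
\item[(i)] $U(x,y)-\frac12|x|^2$ is convex in $x$, and $U(x,y)-\frac12|y|^2$ is convex in $y$;
\item[(ii)] $|U(x,y)-U(x',y)-U(x,y')+U(x',y')|\le|x-x'|\,|y-y'|$ for all $x,x'\in\Omega$ and $y,y'\in\Omega'$.
\end{enumerate}
\end{definition}

For smooth $U$ the conditions read $\nabla_x^2U\ge I$, $\nabla_y^2U\ge I$ and $\|\nabla_x\nabla_yU\|_{\mathrm{op}}\le1$. This is the two-block condition of Otto and Reznikoff \cite{OR}, with its borderline case included. Note that it does not involve $p$ or $q$.

\begin{thm}\label{thm:main}
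Let $K$ be diagonally dominant and integrable on $\Omega\times\Omega'$, and let $1<p,q<\infty$. Put
\begin{equation}\label{eq:ab}
a=\max\{1,p'/q'\},\qquad b=\max\{1,q/p\}.
\end{equation}
\begin{enumerate}
\item There is exactly one critical pair $(f_*,g_*)$, and the maximizers of $K$ are the nonzero multiples of $f_*$.
\item The functions $f_*(x)e^{(a-1)|x|^2/2}$ and $g_*(y)e^{(b-1)|y|^2/2}$ are log-concave.
\item For every nonnegative nonzero $f\in L^p(\Omega)$, we have $\cT^kf\to f_*$ in $L^p(\Omega)$.
\end{enumerate}
\end{thm}

For the kernel \eqref{eq:gauss}, take the norms $|x|^2=\langle Ax,x\rangle$ and $|y|^2=\langle By,y\rangle$. Then (ii) is equivalent to $Q\ge0$. Log-concave weights preserve (i) and cancel in (ii). Taking for $\Omega$ and $\Omega'$ the interiors of the supports of the weights, we obtain:

\begin{cor}
Let $G$ be as in \eqref{eq:gauss}, and let $w,w'$ be log-concave functions with $0<\iint w(x)G(x,y)w'(y)\dd x\dd y<\infty$. Then, for all $1<p,q<\infty$, the kernel $w(x)G(x,y)w'(y)$ has a log-concave maximizer, and every maximizer is a multiple of it.
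\end{cor}

The proof compares an arbitrary critical pair with a log-concave one. Each pair defines a probability measure on $\Omega\times\Omega'$, and convexity of entropy along optimal transport bounds the distance between their conditional laws. Going once around the system \eqref{eq:EL} amplifies a discrepancy by the degree $(q-1)/(p-1)$, and damps it by the factor $ab$ that comes from the convexity in part (2). When $p<q$ these two numbers are equal. So two distinct critical pairs would force equality in the transport inequality, and we show that this is impossible for an integrable kernel.

Both halves of this scheme have precedents. Calvez, Poyato and Santambrogio \cite{CPS} combined the strong log-concavity of a fixed point with a Wasserstein estimate for conditional laws in Fisher's infinitesimal model, and Khudiakova, Maas and Pedrotti \cite{KMP} extended their argument to all dimensions. Caputo, M\"unch and Salez \cite{CMS} and Caputo and Salez \cite{CS} proved entropy inequalities by applying a Lipschitz contraction to the equation satisfied by an extremizer. What we add is the exact balance for every pair of exponents, and the analysis of the borderline case, to which all heat kernels belong.

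\subsection{Heat semigroups and a Brunn--Minkowski inequality}
Let $W:\Omega\to[0,\infty)$ be convex, and let $P_t=e^{t(\Delta/2-W)}$ with Dirichlet boundary conditions on $\Omega$. Its kernel is not a weighted Gaussian, but we show that it is diagonally dominant.

\begin{thm}\label{thm:heat}
Suppose that $\int_\Omega e^{-W}<\infty$, and let $t>0$.
\begin{enumerate}
\item The conclusions of Theorem \ref{thm:main} hold for $P_t$, with the norm $|x|/\sqrt t$ in both variables.
\item For every real $r>1$, the equation
\begin{equation}\label{eq:hammer}
u=P_t(u^r)
\end{equation}
has exactly one positive solution in $L^{r+1}(\Omega)$, and $u(x)\exp\big(\frac{r-1}{2rt}|x|^2\big)$ is log-concave.
\end{enumerate}
\end{thm}

Replacing $P_t$ in \eqref{eq:hammer} by $(-\Delta)^{-1}$ gives the Lane--Emden equation. Uniqueness of its positive solution on convex domains was conjectured by Dancer \cite{Dancer} and has recently been proved in the plane \cite{BCDT,CLPZZ}. Part (2) is the heat kernel analogue of that conjecture in every dimension. It does not imply the conjecture itself, because the Green function is not diagonally dominant. We also make no claim about arbitrary log-concave kernels.

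Write $P_t^\Omega$ for the semigroup with $W=0$. Uniqueness in dimension $n+1$ has the following consequence in dimension $n$.

\begin{thm}[A Brunn--Minkowski inequality]\label{thm:BM}
Let $\Omega_0,\Omega_1\subseteq\R^n$ be nonempty bounded open convex sets, and put $\Omega_s=(1-s)\Omega_0+s\Omega_1$. For all $t>0$, $1<p<q<\infty$ and $0\le s\le1$,
\begin{equation}\label{eq:BM}
\|P_t^{\Omega_s}\|_{p\to q}\ge\|P_t^{\Omega_0}\|_{p\to q}^{1-s}\,\|P_t^{\Omega_1}\|_{p\to q}^{s}.
\end{equation}
\end{thm}

For $p=q=2$, inequality \eqref{eq:BM} is the convexity of the first Dirichlet eigenvalue under Minkowski averages, due to Brascamp and Lieb \cite{BL}. Theorem \ref{thm:BM} extends it to the whole hypercontractive range.

Section \ref{sec:transport} contains the transport estimates. Theorems \ref{thm:main}, \ref{thm:heat} and \ref{thm:BM} are proved in Sections \ref{sec:main}, \ref{sec:heat} and \ref{sec:BM}, respectively.

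\subsection*{Notation and conventions}
\begin{itemize}
\item The conjugate exponent of $p$ is $p'=p/(p-1)$.
\item For $\kappa\ge0$, a positive function $f$ on an open convex set is \emph{$\kappa$-log-concave} if $f(x)e^{\kappa|x|^2/2}$ is log-concave. We use the same term for a measure with such a density.
\item Functions and kernels are extended by zero outside their domains.
\item A kernel $e^{-U}$ has \emph{coupling at most $c$} if (ii) holds with its right-hand side multiplied by $c$.
\item By Pr\'ekopa's theorem we mean that marginals of log-concave functions are log-concave \cite{Prekopa}.
\end{itemize}

\section{Entropy, optimal transport, and a one-step estimate}\label{sec:transport}

We write $W_2$ for the quadratic Wasserstein distance, $D(\sigma\Vert\pi)$ for relative entropy, and $\Ent(\mu)=\int\rho\log\rho$ when $\mu$ has density $\rho$. We use two standard results.

The first is due to Brenier and McCann; see \cite{McCann} and \cite[Chapters 2, 4 and 5]{Villani}. Let $\pi,\sigma$ be absolutely continuous probability measures with finite second moments and finite entropies. The optimal map from $\pi$ to $\sigma$ is the gradient $T=\nabla\Phi$ of a convex function, and the optimal map from $\sigma$ to $\pi$ is its inverse almost everywhere. The measures $\mu_s=((1-s)\,\mathrm{id}+sT)_\#\pi$ satisfy
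\begin{equation}\label{eq:mccann}
\Ent(\mu_s)=\Ent(\pi)-\int\log\det\big((1-s)I+s\nabla^2\Phi\big)\dd\pi,\qquad 0\le s\le 1,
\end{equation}
where $\nabla^2\Phi$ is the absolutely continuous part of the Hessian.

The second is the logarithmic Sobolev inequality of Bakry and \'Emery; see \cite[Section 3]{BobkovLedoux} for nonsmooth potentials on convex sets. If $\pi$ is a $\kappa$-log-concave probability measure on an open convex set, $\kappa>0$, and $\sigma=e^h\pi$ is a probability measure with $h$ locally Lipschitz, then
\begin{equation}\label{eq:lsi}
2\kappa\,D(\sigma\Vert\pi)\le\int|\nabla h|^2\dd\sigma .
\end{equation}
The locally Lipschitz case follows from the smooth one by mollifying on relatively compact convex subsets and exhausting the domain.

The inequality in the next lemma combines \eqref{eq:lsi} with Talagrand's inequality and is well known \cite{OV}. Its equality case is in line with the rigidity theorem of Ohta and Takatsu \cite{OT}. We need it without any smoothness, so we give a proof.

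\begin{lem}\label{lem:WI}
Let $\pi=e^{-V}\dd y$ be a $\kappa$-log-concave probability measure on an open convex set $O$, with $\kappa>0$. Let $\sigma=e^h\pi$ be a probability measure with finite second moment, where $h$ is locally Lipschitz on $O$. Then
\begin{equation}\label{eq:WI}
\kappa^2\,W_2^2(\sigma,\pi)\le\int|\nabla h|^2\dd\sigma .
\end{equation}
If equality holds and $\sigma\ne\pi$, then there is a vector $v\neq0$ such that
\begin{enumerate}
\item[(a)] $O+\R v=O$, and $\sigma$ is the translate of $\pi$ by $v$;
\item[(b)] $V(y)-\frac\kappa2|y|^2$ is affine on every line in $O$ parallel to $v$;
\item[(c)] $\nabla h\equiv\kappa v$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that the right-hand side of \eqref{eq:WI} is finite, so that $D(\sigma\Vert\pi)<\infty$ by \eqref{eq:lsi}. Put $V_0=V-\frac\kappa2|y|^2$, a convex function. For a probability measure $\mu$ on $O$ with finite second moment,
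\[
D(\mu\Vert\pi)=\Ent(\mu)+\int V_0\dd\mu+\frac\kappa2\int|y|^2\dd\mu .
\]
None of the three terms can be $-\infty$, so all are finite for $\mu=\pi$ and $\mu=\sigma$. Along $\mu_s$ the first two terms are convex in $s$. The third is a quadratic polynomial with leading coefficient $\frac\kappa2d^2$, where $d=W_2(\sigma,\pi)$. Hence
\[
\Theta(s)=D(\mu_s\Vert\pi)-\frac\kappa2d^2s^2
\]
is convex on $[0,1]$. As $\Theta(0)=0$ and $\Theta(s)\ge-\frac\kappa2d^2s^2$, the nondecreasing function $\Theta(s)/s$ is nonnegative. In particular $\kappa d^2\le2D(\sigma\Vert\pi)$, and \eqref{eq:WI} follows from \eqref{eq:lsi}.

Suppose that equality holds. Then $\Theta(1)=0$, so $\Theta\equiv0$, and both $\Ent(\mu_s)$ and $\int V_0\dd\mu_s$ are affine in $s$. By \eqref{eq:mccann} and the strict concavity of the logarithm, $\nabla^2\Phi=I$ almost everywhere in $O$. The singular part of the Hessian is nonnegative, so $\Phi-\frac12|y|^2$ is convex on $O$. Thus
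\begin{equation}\label{eq:expand}
\langle Ty-Ty',y-y'\rangle\ge|y-y'|^2
\end{equation}
for almost all $y,y'\in O$. Since $\sigma$ also has a positive density on $O$, the same argument applies to the reversed geodesic and shows that $T^{-1}$ does not decrease distances. So $|Ty-Ty'|\le|y-y'|$ almost everywhere. Together with \eqref{eq:expand}, this gives $Ty=y+v$ for a fixed $v$, which is nonzero when $\sigma\ne\pi$.

The two measures have the same support, so $O+v=O$, and (a) follows by convexity. Next, $\int V_0(y+sv)\dd\pi(y)$ is affine on $[0,1]$. Hence $V_0$ is affine on $[y,y+v]$ for almost every $y$, and by continuity for every $y\in O$. This is (b).

Finally, the slope of $V_0$ is the same on all these lines, because
\[
2V_0\Big(\frac{y+y'}2\Big)\le V_0(y+sv)+V_0(y'-sv)\qquad\text{for all }s\in\R .
\]
Therefore $h(y)=V(y)-V(y-v)=\kappa\langle v,y\rangle+\text{const}$, which is (c).
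\end{proof}

We apply this to the conditional laws defined by a kernel. In the rest of this section, $K=e^{-U}$ is a positive continuous kernel on $\Omega\times\Omega'$ with coupling at most $c$, and $U$ is convex in $x$. We also assume that, for some $\varepsilon>0$, the function $K(x,y)e^{\varepsilon|y|}$ is bounded when $x$ stays in a compact subset of $\Omega$.

\begin{lem}\label{lem:diff}
For almost every $x\in\Omega$, the gradient $\nabla_xU(x,y)$ exists for all $y\in\Omega'$ and is $c$-Lipschitz in $y$. If $g\in L^r(\Omega')$ is nonnegative and nonzero, $1\le r\le\infty$, then $\log K^*g$ is locally Lipschitz, and at every such $x$
\begin{equation}\label{eq:grad}
\nabla\log K^*g(x)=-\int\nabla_xU(x,y)\dd\sigma_x(y),\qquad \dd\sigma_x(y)=\frac{K(x,y)g(y)}{K^*g(x)}\dd y .
\end{equation}
\end{lem}

\begin{proof}
Fix a countable dense set $\{y_j\}\subseteq\Omega'$. At almost every $x$, all the convex functions $U(\cdot,y_j)$ are differentiable. The difference $U(\cdot,y)-U(\cdot,y')$ is $c|y-y'|$-Lipschitz. So at such an $x$ the subdifferential of $U(\cdot,y)$ has diameter at most $2c\inf_j|y-y_j|=0$, and the first assertion follows.

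For $x,x'$ in a compact convex subset of $\Omega$, comparison with $U(\cdot,y_1)$ gives $|U(x,y)-U(x',y)|\le M(1+|y|)|x-x'|$ for some $M$. Hence
\[
|K(x,y)-K(x',y)|\le M'(1+|y|)e^{-\varepsilon|y|}|x-x'| .
\]
The right-hand side is integrable against $g$, and dominated convergence finishes the proof.
\end{proof}

\begin{prop}\label{prop:step}
Let $g,g_*\in L^r(\Omega')$ be positive and locally Lipschitz, and let $\sigma_x$ and $\pi_x$ be the measures associated with $g$ and $g_*$ in \eqref{eq:grad}. Suppose that every $\pi_x$ is $\kappa$-log-concave, with $\kappa>0$. Then, for almost every $x$,
\begin{equation}\label{eq:step}
\Big|\nabla\log\frac{K^*g}{K^*g_*}(x)\Big|\le c\,W_2(\sigma_x,\pi_x)\le\frac c\kappa\left(\int\Big|\nabla\log\frac g{g_*}\Big|^2\dd\sigma_x\right)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:grad}, the gradient on the left is $\int\nabla_xU(x,\cdot)\dd(\pi_x-\sigma_x)$, and the integrand is $c$-Lipschitz. This gives the first inequality. The second is Lemma \ref{lem:WI}, since $\sigma_x$ has finite second moment by the exponential bound on $K$.
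\end{proof}

\section{Uniqueness and log-concavity of critical pairs}\label{sec:main}

Throughout this section, $K$, $p$, $q$, $a$ and $b$ are as in Theorem \ref{thm:main}. The constants \eqref{eq:ab} satisfy
\begin{gather}
(q-1)(1-1/a)=b-1,\qquad (p'-1)(1-1/b)=a-1,\label{eq:closed}\\
(p-1)(q'-1)\,ab\ge1 .\label{eq:balance}
\end{gather}
For $p\ge q$ we have $a=b=1$ and this is clear. For $p<q$ it follows from $(p-1)p'=p$ and $(q-1)q'=q$, with equality in \eqref{eq:balance}.

\begin{lem}\label{lem:prekopa}
The kernel $K$ is continuous and log-concave, and there are $M,\varepsilon>0$ with
\begin{equation}\label{eq:decay}
K(x,y)\le Me^{-\varepsilon(|x|+|y|)} .
\end{equation}
If $f\in L^p(\Omega)$ is $(a-1)$-log-concave, then $(Kf)^{q-1}$ is $(b-1)$-log-concave and $\cT f$ is $(a-1)$-log-concave.
\end{lem}

\begin{proof}
By (i), $U$ is continuous in each variable, and then (ii) gives joint continuity. For $\lambda>0$, consider
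\[
U_\lambda(x,y)=U(x,y)+\frac{\lambda-1}2|x|^2-\frac{1-1/\lambda}2|y|^2 .
\]
Mollification preserves (i) and (ii) on smaller product sets. After mollifying, the second derivative of $U_\lambda$ in the direction $(\xi,\eta)$ is at least $\lambda|\xi|^2-2|\xi||\eta|+|\eta|^2/\lambda\ge0$. Hence $U_\lambda$ is convex. The case $\lambda=1$ shows that $K$ is log-concave, and every integrable log-concave function which is positive on an open set satisfies \eqref{eq:decay}.

The case $\lambda=a$ and Pr\'ekopa's theorem show that $Kf$ is $(1-1/a)$-log-concave. By \eqref{eq:closed}, $g=(Kf)^{q-1}$ is $(b-1)$-log-concave. Exchanging the variables, $K^*g$ is $(1-1/b)$-log-concave, and we apply \eqref{eq:closed} again.
\end{proof}

By \eqref{eq:decay}, the operator $K:L^p\to L^q$ is compact, and Section \ref{sec:transport} applies with $c=1$ to $K$ and to its transpose. The next lemma is the usual monotonicity argument for the power method \cite{Boyd}.

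\begin{lem}\label{lem:power}
For every nonnegative nonzero $f\in L^p$, the sequence $(\cT^kf)$ is relatively compact in $L^p$, and each of its limit points is the first member of a critical pair. So is every nonnegative maximizer of norm one. Moreover, there is a critical pair $(f_*,g_*)$ satisfying part (2) of Theorem \ref{thm:main}.
\end{lem}

\begin{proof}
Let $f\ge0$ have norm one, and put $g=(Kf/\|Kf\|_q)^{q-1}$, so that $\|g\|_{q'}=1$. H\"older's inequality gives
\begin{equation}\label{eq:mono}
\|Kf\|_q=\langle f,K^*g\rangle\le\|K^*g\|_{p'}=\langle\cT f,K^*g\rangle\le\|K\cT f\|_q .
\end{equation}
If the two ends are equal, then $K^*g$ is proportional to $f^{p-1}$, and $(f,g)$ is a critical pair. This covers nonnegative maximizers.

Along the iteration, $\|K\cT^kf\|_q$ increases to a limit $\Lambda>0$. The corresponding functions $K^*g$ form a relatively compact set in $L^{p'}$, with norms bounded away from zero. The map $h\mapsto(h/\|h\|_{p'})^{p'-1}$ is continuous from nonzero nonnegative functions in $L^{p'}$ to $L^p$. Hence $(\cT^kf)$ is relatively compact. Since $\cT$ is continuous, any limit point $\bar f$ satisfies $\|K\bar f\|_q=\|K\cT\bar f\|_q=\Lambda$, so equality holds in \eqref{eq:mono}.

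By \eqref{eq:EL} and Lemma \ref{lem:diff}, both members of any critical pair are positive and locally Lipschitz. Now start the iteration at $\ind_\Omega(x)e^{-a|x|^2/2}$. All iterates are $(a-1)$-log-concave by Lemma \ref{lem:prekopa}, and this passes to an almost everywhere subsequential limit $f_*$. Its partner $g_*$ is a multiple of $(Kf_*)^{q-1}$, so it is $(b-1)$-log-concave.
\end{proof}

\begin{prop}\label{prop:unique}
Every critical pair $(f,g)$ equals the pair $(f_*,g_*)$ of Lemma \ref{lem:power}.
\end{prop}

\begin{proof}
Put $\varphi=\log(f/f_*)$ and $\psi=\log(g/g_*)$. These functions are locally Lipschitz, and by \eqref{eq:EL},
\begin{equation}\label{eq:phipsi}
(p-1)\nabla\varphi=\nabla\log\frac{K^*g}{K^*g_*},\qquad (q'-1)\nabla\psi=\nabla\log\frac{Kf}{Kf_*}.
\end{equation}
Let $\sigma$ be the probability measure with density $\Lambda^{-1}f(x)K(x,y)g(y)$. Its marginals have densities $f^p$ and $g^{q'}$, and it has finite second moment by \eqref{eq:decay}. Its conditional law given $x$ is the measure $\sigma_x$ of \eqref{eq:grad}. The corresponding measure $\pi_x$ has density proportional to $K(x,\cdot)g_*$, so it is $b$-log-concave. Likewise, $K(\cdot,y)f_*$ is $a$-log-concave. Define
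\[
I^2=\int|\nabla\varphi|^2f^p\dd x,\qquad J^2=\int|\nabla\psi|^2g^{q'}\dd y .
\]

\emph{Step 1: the two inequalities.} By \eqref{eq:phipsi} and Proposition \ref{prop:step}, for almost every $x$,
\begin{equation}\label{eq:chain}
(p-1)^2|\nabla\varphi(x)|^2\le W_2^2(\sigma_x,\pi_x)\le\frac1{b^2}\int|\nabla\psi|^2\dd\sigma_x .
\end{equation}
We first check that $I<\infty$. Fix $x_0\in\Omega$. By (ii), the logarithm of the density of $\pi_x$ with respect to $\pi_{x_0}$ is $|x-x_0|$-Lipschitz. Lemma \ref{lem:WI} gives $W_2(\pi_x,\pi_{x_0})\le|x-x_0|/b$, and so
\[
W_2^2(\sigma_x,\pi_x)\le M_1\Big(1+|x|^2+\int|y|^2\dd\sigma_x\Big)
\]
for some constant $M_1$. The right-hand side is integrable against $f^p$. Thus $I<\infty$, and symmetrically $J<\infty$.

Integrating \eqref{eq:chain} against $f^p$, and then doing the same with the variables exchanged, we get
\begin{equation}\label{eq:IJ}
(p-1)\,b\,I\le J,\qquad (q'-1)\,a\,J\le I .
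\end{equation}
If $I=0$ or $J=0$, then both vanish. In that case $\varphi$ and $\psi$ are constant, and the normalization gives $(f,g)=(f_*,g_*)$.

\emph{Step 2: the equality case.} Suppose that $I,J>0$. By \eqref{eq:balance}, both inequalities in \eqref{eq:IJ} are equalities. Hence equality holds throughout \eqref{eq:chain} for almost every $x$. Also $\sigma_x\ne\pi_x$, because $\psi$ is not constant.

By Lemma \ref{lem:WI}, for almost every $x$ the measure $\sigma_x$ is the translate of $\pi_x$ by a vector $v\ne0$ with $\Omega'+\R v=\Omega'$. As $\nabla\psi\equiv bv$, this vector does not depend on $x$. Furthermore,
\[
\Big(U(x,y)-\frac12|y|^2\Big)+\Big(-\log g_*(y)-\frac{b-1}2|y|^2\Big)
\]
is affine in $y$ along lines parallel to $v$. Both summands are convex in $y$, so each is affine along these lines.

Symmetrically, there is $u\ne0$ such that $\nabla\varphi\equiv au$, $\Omega+\R u=\Omega$, and $U(x,y)-\frac12|x|^2$ is affine in $x$ along lines parallel to $u$, for almost every $y$. Put $\xi=u/|u|$ and $\eta=v/|v|$. Let $\partial_\xi$ act on $x$ and $\partial_\eta$ on $y$. We have shown that, as distributions on $\Omega\times\Omega'$,
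\begin{equation}\label{eq:pure}
\partial_\xi^2U=\partial_\eta^2U=1 .
\end{equation}

It remains to use the first equality in \eqref{eq:chain}, which says that $(p-1)|\nabla\varphi|=|v|$. By \eqref{eq:grad} and \eqref{eq:phipsi}, for almost every $x$,
\[
|v|\,\xi=(p-1)\nabla\varphi(x)=\int\big(\nabla_xU(x,y)-\nabla_xU(x,y+v)\big)\dd\pi_x(y).
\]
The integrand is continuous in $y$ and has norm at most $|v|$, so it equals $|v|\xi$ for every $y\in\Omega'$. Thus the $1$-Lipschitz function $\partial_\xi U(x,\cdot)$ decreases by exactly $|v|$ along every segment $[y,y+v]$. It follows that $\partial_\eta\partial_\xi U=-1$, and with \eqref{eq:pure} we obtain
\[
(\partial_\xi+\partial_\eta)^2U=1-2+1=0 .
\]
So the continuous function $U$ is affine along every line parallel to $(\xi,\eta)$ that meets $\Omega\times\Omega'$, and each such line is contained in $\Omega\times\Omega'$. This contradicts \eqref{eq:decay}.
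\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:power} and Proposition \ref{prop:unique} show that there is exactly one critical pair and that it satisfies (2). They also give (3), since a relatively compact sequence with a single limit point converges.

A maximizer $f$ exists because $K$ is compact. Since $|Kf|\le K|f|$, the function $|f|$ is also a maximizer and $|Kf|=K|f|$ almost everywhere. The kernel is strictly positive, so $f$ has constant sign, or constant phase in the complex case. By Lemma \ref{lem:power}, $|f|/\|f\|_p=f_*$.
\end{proof}

The next two examples show that integrability is needed and that the constant $1$ in (ii) is optimal.

\begin{exmpl}
Let $K(x,y)=e^{-|x-y|^2/2}$ on $\R^n\times\R^n$ and $p<q$. This kernel is diagonally dominant but not integrable. By \eqref{eq:closed}, the normalized Gaussians proportional to $e^{-(a-1)|x-z|^2/2}$ and $e^{-(b-1)|y-z|^2/2}$ form a critical pair for every $z\in\R^n$.
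\end{exmpl}

\begin{exmpl}\label{ex:sharp}
Let $c>1$, $p<q$, and $K(x,y)=e^{-x^2/2+cxy-y^2/2}$ on $(-R,R)^2$. Write $K=K_++K_-+K_0$, where $K_\pm$ are the restrictions to the positive and negative quadrants. As $R\to\infty$, we have $\|K_+\|_{p\to q}\to\infty$, while $\|K_0\|_{p\to q}$ stays bounded. For large $R$, every even $f$ of norm one therefore satisfies
\[
\|Kf\|_q\le2^{1/q-1/p}\|K_+\|_{p\to q}+\|K_0\|_{p\to q}<\|K_+\|_{p\to q}\le\|K\|_{p\to q}.
\]
So a nonnegative maximizer is not even, and its reflection is a second one.
\end{exmpl}

\section{Schr\"odinger semigroups on convex domains}\label{sec:heat}

Here $|\cdot|$ is the standard norm and $\gamma_t(z)=(2\pi t)^{-n/2}e^{-|z|^2/2t}$. Let $(\beta_s)_{0\le s\le t}$ be a Brownian bridge from $0$ to $0$, and put $X_s=(1-s/t)x+(s/t)y+\beta_s$. By the Feynman--Kac formula, the kernel of $P_t$ is
\begin{equation}\label{eq:FK}
p_t(x,y)=\gamma_t(x-y)\,\E\Big[\ind_{\{X_s\in\Omega\text{ for all }s\}}\,e^{-\int_0^tW(X_s)\dd s}\Big],
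\end{equation}
which is positive on $\Omega\times\Omega$. The first assertion below is due to Brascamp and Lieb \cite{BL}.

\begin{prop}\label{prop:heat}
The function $p_t(x,y)/\gamma_t(x-y)$ is log-concave on $\Omega\times\Omega$, and $p_t$ has coupling at most $1/t$. In particular, $p_t$ is diagonally dominant for the norm $|\cdot|/\sqrt t$.
\end{prop}

\begin{proof}
Fix $\tau>0$ and define positive bounded kernels on $\Omega\times\Omega$ by
\[
k_1(x,y)=\gamma_\tau(x-y)e^{-\tau W(y)},\qquad k_{j+1}(x,y)=\int_\Omega k_1(x,z)k_j(z,y)\dd z .
\]
With a bridge of duration $j\tau$, we have
\[
\frac{k_j(x,y)}{\gamma_{j\tau}(x-y)}=\E\prod_{i=1}^j\big(\ind_\Omega e^{-\tau W}\big)(X_{i\tau}).
\]
This is log-concave in $(x,y)$ by Pr\'ekopa's theorem. In particular, $k_j$ is $\frac1{j\tau}$-log-concave in each variable.

We show by induction that $k_j$ has coupling at most $\frac1{j\tau}$. For $j=1$ this is immediate. For the inductive step, fix $y,y'\in\Omega$ and apply Proposition \ref{prop:step} to the kernel $k_1$, with $g=k_j(\cdot,y)$ and $g_*=k_j(\cdot,y')$. Here $c=\frac1\tau$ and $\kappa=\frac1\tau+\frac1{j\tau}$, and $\log(g/g_*)$ is $\frac{|y-y'|}{j\tau}$-Lipschitz. Hence, for almost every $x$,
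\[
\Big|\nabla_x\log\frac{k_{j+1}(x,y)}{k_{j+1}(x,y')}\Big|\le\frac{j}{j+1}\cdot\frac{|y-y'|}{j\tau}=\frac{|y-y'|}{(j+1)\tau}.
\]
The logarithm is locally Lipschitz in $x$ and $\Omega$ is convex, so this is the required bound.

Finally, take $\tau=t/j$ and let $j\to\infty$. By convexity of $\Omega$, almost every bridge that reaches $\partial\Omega$ also leaves $\overline\Omega$. Dominated convergence then gives $k_j\to p_t$ pointwise on $\Omega\times\Omega$, and both properties pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
Since $\ind_\Omega e^{-W}$ is log-concave and integrable, it decays exponentially, so $\int_\Omega e^{-tW}<\infty$. Let $B$ be a Brownian motion started at $0$. Jensen's inequality in the time variable gives
\[
\iint p_t\le\frac1t\int_0^t\int_{\R^n}\E\big[(\ind_\Omega e^{-tW})(x+B_s)\big]\dd x\dd s=\int_\Omega e^{-tW}<\infty .
\]
Part (1) now follows from Proposition \ref{prop:heat} and Theorem \ref{thm:main}.

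For part (2), take $q=r+1$ and $p=q'=1+1/r$, so that $a=b=r$. The kernel is symmetric, so $(g_*,f_*)$ is also a critical pair, and uniqueness gives $f_*=g_*$. Thus $P_tf_*=\Lambda f_*^{1/r}$. As $r\ne1$, exactly one positive multiple of $f_*^{1/r}$ solves \eqref{eq:hammer}, and it is $\frac{r-1}{rt}$-log-concave.

Conversely, let $u\in L^{r+1}(\Omega)$ be a positive solution, and put $f=u^r/\|u^r\|_p$. Then $(f,f)$ is a critical pair, so $u$ is a multiple of $f_*^{1/r}$.
\end{proof}

\section{Application to a Brunn--Minkowski inequality}\label{sec:BM}

Fix $t>0$ and $1<p<q<\infty$. All operator norms in this section are from $L^p$ to $L^q$. We write $P^D$ for $P_t^D$, $p^D$ for its kernel, and $H$ for the heat operator at time $t$ on $\R$. We use three elementary facts.
\begin{itemize}
\item For $D\subseteq\R^n$ and an open interval $E\subseteq\R$, we have $\|P^{D\times E}\|=\|P^D\|\,\|P^E\|$. This is the tensorization of norms for $p\le q$, a consequence of Minkowski's integral inequality \cite{Beckner}.
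\item The norm $\|P^D\|$ is continuous on nonempty bounded open convex sets for the Hausdorff distance. Indeed, by \eqref{eq:FK} the kernels converge almost everywhere, with uniform bounds on their size and support.
\item By monotone convergence, $\|P^{(-L,L)}\|\to\|H\|$ as $L\to\infty$.
\end{itemize}

The plan is to stack the sets $\Omega_s$ into a long convex domain in $\R^{n+1}$ and add a weak exponential tilt. The maximizer localizes near a best cross-section. Being unique, it moves continuously with the tilt, so every cross-section is best for some tilt.

For $\theta\in\R$ and $s\in[0,1]$, put $N_\theta(s)=e^{\theta s}\|P^{\Omega_s}\|$. For $R>0$, consider the bounded open convex set
\[
\cO_R=\{(x,z)\in\R^n\times(0,R):\ x\in\Omega_{z/R}\}
\]
and the kernel
\[
K_{R,\theta}\big((x,z),(y,z')\big)=e^{\theta z/R}\,p^{\cO_R}\big((x,z),(y,z')\big).
\]
It is integrable, and it is diagonally dominant by Proposition \ref{prop:heat}. Let $f_{R,\theta}$ be its positive maximizer of norm one, and set
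\[
F_{R,\theta}(z)=\|f_{R,\theta}(\cdot,z)\|_p,\qquad \bar s(R,\theta)=\frac1R\int zF_{R,\theta}(z)^p\dd z .
\]
By Theorem \ref{thm:main} and Pr\'ekopa's theorem, $F_{R,\theta}^p$ is a log-concave probability density on $(0,R)$.

For fixed $R$, the function $\bar s(R,\cdot)$ is continuous. Indeed, the compact operators $K_{R,\theta}$ depend continuously on $\theta$ in norm. If $\theta_k\to\theta$, then $(f_{R,\theta_k})$ is relatively compact in $L^p$ by \eqref{eq:EL}. Each limit point is a nonnegative maximizer of $K_{R,\theta}$ of norm one, and so equals $f_{R,\theta}$.

\begin{lem}\label{lem:local}
If $R_k\to\infty$, $\theta_k\to\theta$ and $s_k:=\bar s(R_k,\theta_k)\to s$, then $N_\theta(s)=\max_{[0,1]}N_\theta$.
\end{lem}

\begin{proof}
Write $K_k$, $f_k$ and $F_k$ for the objects with parameters $(R_k,\theta_k)$.

Let $s'\in(0,1)$ and $L>0$, and let $D'$ be an open convex set with closure in $\Omega_{s'}$. For large $k$, the set $\cO_{R_k}$ contains $D'\times(R_ks'-L,R_ks'+L)$. By domain monotonicity,
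\[
\liminf_k\|K_k\|\ge e^{\theta s'}\|P^{D'}\|\,\|P^{(-L,L)}\|.
\]
Optimizing over $D'$, $L$ and $s'$ gives
\begin{equation}\label{eq:lower}
\liminf_k\|K_k\|\ge\|H\|\max_{[0,1]}N_\theta>0 .
\end{equation}

Next we show that $f_k$ does not spread out in $z$. The kernels $K_k$ are bounded by a fixed multiple of the free heat kernel. Minkowski's and Young's inequalities give, with $M$ independent of $k$,
\[
\|K_k\|=\|K_kf_k\|_q\le M\|HF_k\|_q\le M\|F_k\|_q\le M\|F_k\|_\infty^{1-p/q}.
\]
Since $p<q$, it follows from \eqref{eq:lower} that $\|F_k\|_\infty$ is bounded away from zero. A log-concave probability density $\rho$ on the line has variance at most a universal constant times $\|\rho\|_\infty^{-2}$. So the densities $F_k^p$ have uniformly bounded variances. Let $\tilde f_k$ be the restriction of $f_k$ to $\{|z-R_ks_k|<L\}$. The norms $\|K_k\|$ are bounded, so Chebyshev's inequality yields
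\begin{equation}\label{eq:tail}
\|K_k(f_k-\tilde f_k)\|_q\le M'L^{-2/p},
\end{equation}
with $M'$ independent of $k$ and $L$.

Let $D$ be a bounded open convex set containing $\overline{\Omega_s}$. There is $\delta>0$ such that, for large $k$, all sections of $\cO_{R_k}$ at heights within $\delta R_k$ of $R_ks_k$ lie in $D$. Consider a Brownian path which starts at a point $X$ where $\tilde f_k>0$ and stays in $\cO_{R_k}$ up to time $t$. Either it stays in $D\times\R$, or its last coordinate moves by at least $\delta R_k-L$. Hence
\[
e_k=\big(p^{\cO_{R_k}}-p^{D\times\R}\big)_+
\]
satisfies $\|e_k(X,\cdot)\|_1\to0$, uniformly over such $X$. The $e_k$ are uniformly bounded, so the same holds for $\|e_k(X,\cdot)\|_q$. For fixed $L$, the functions $\tilde f_k$ have supports of bounded volume and are therefore bounded in $L^1$. It follows that
\[
\limsup_k\|K_k\tilde f_k\|_q\le e^{\theta s}\|P^{D\times\R}\|=e^{\theta s}\|P^D\|\,\|H\| .
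\]
Add \eqref{eq:tail}, let $L\to\infty$, and let $D$ shrink to $\Omega_s$. We obtain $\limsup_k\|K_k\|\le\|H\|N_\theta(s)$. Comparison with \eqref{eq:lower} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Fix $s\in(0,1)$. The function $N_0$ is positive and continuous on $[0,1]$. So for large $\vartheta$, every maximum point of $N_\vartheta$ lies in $(s,1]$, and every maximum point of $N_{-\vartheta}$ lies in $[0,s)$. By Lemma \ref{lem:local},
\[
\bar s(R,-\vartheta)<s<\bar s(R,\vartheta)
\]
for all large $R$. By continuity, there is $\theta_R\in(-\vartheta,\vartheta)$ with $\bar s(R,\theta_R)=s$. Choose $R_k\to\infty$ so that $\theta_{R_k}$ converges to some $\theta$. A second application of Lemma \ref{lem:local} shows that $s$ maximizes $N_\theta$. In particular,
\[
N_\theta(s)\ge N_\theta(0)^{1-s}N_\theta(1)^s .
\]
Dividing by $e^{\theta s}$ gives \eqref{eq:BM}.
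\end{proof}

\end{document}
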